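\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mW}{\mathbb{W}}

\title[Gauss map and finite monodromy]{Gauss map and finite monodromy for Massey trivial local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semistable fibrations, Massey products, Local systems, Gauss map, Higher irrational pencils}
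\subjclass[2020]{14D06, 14D05, 14C30, 14J40}

\begin{document}

\begin{abstract}
Let $f\colon X\to B$ be a semistable fibration of a projective manifold over a curve. By a theorem of Rizzi and Zucconi, a strict Massey trivial space of flat relative $1$-forms has finite monodromy and comes, after an \'etale base change, from a higher irrational pencil. We give a short and self-contained proof. Both conclusions follow from a single map to the Albanese variety of a fixed fiber, obtained by summing over a correspondence defined by the Gauss map. The theorems of Castelnuovo--de Franchis and of Kobayashi--Ochiai are not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to B$ be a surjective morphism with connected fibers from a smooth complex projective variety of dimension $n\geq 2$ to a smooth projective curve. Throughout, $f$ is \emph{semistable}: its fibers are reduced divisors with normal crossings. Fujita's second decomposition \cite{Fu} writes $f_*\omega_{X/B}=\sU\oplus\sA$, with $\sU$ unitary flat and $\sA$ ample. Catanese and Dettweiler \cite{CD} showed that the monodromy of $\sU$ can be infinite, so one looks for geometric conditions that make it finite.

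One such condition involves the \emph{Massey products}, or adjoint forms, of \cite{CP} and \cite{PZ}. It concerns the local system $\mD$ of those $1$-forms on a fiber which extend to closed holomorphic forms on a neighborhood of it. For $n=2$ this is the local system of $\sU$, and in general $\bigwedge^{n-1}\mD$ maps to $\sU$. Let $A\subset B$ be a contractible open set and let $W\subset\Gamma(A,\mD)$ be a subspace of dimension at least $n$. Roughly, $W$ is \emph{strict} if $\bigwedge^{n-1}W$ injects into the top forms of the fibers. It is \emph{Massey trivial} if any $n$ of its elements have extensions with zero wedge product. The precise definitions are in Section \ref{setting}. We call $W$ \emph{maximal} if no larger subspace of $\Gamma(A,\mD)$ is Massey trivial.

Fix a regular value $b\in A$, with fiber $F$, and let $H_W\leq\pi_1(B,b)$ be the subgroup fixing every element of $W$. A subgroup $K\leq H_W$ defines a covering $B_K\to B$, possibly infinite, and a manifold $X_K=X\times_BB_K$. The elements of $W$ extend to flat sections over $B_K$, and we view $F$ as the fiber of $X_K$ over the base point.

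For a normal projective variety $Y$, holomorphic forms and birational invariants are taken on a resolution. Following \cite{Ca}, a \emph{higher irrational pencil} is a holomorphic map with connected fibers onto such a $Y$ of maximal Albanese dimension with $q(Y)>\dim Y$.

The two theorems below are due to Pirola and Torelli \cite{PT} for $n=2$, and to Rizzi and Zucconi \cite[Theorems A and B]{RZ} for all $n$.

\begin{thml}\label{A}
Let $W$ be strict and Massey trivial, and let $K\leq H_W$. There are a higher irrational pencil $h_K\colon X_K\to Y$, with $Y$ of general type and of dimension $n-1$, and a subspace $W_Y\subset H^0(Y,\Omega^1_Y)$ such that $W=h_K^*W_Y$ as relative forms. If $W$ is maximal, then $W_Y=H^0(Y,\Omega^1_Y)$.
\end{thml}

Let $\mW\subset\mD$ be the local system whose stalk is spanned by the monodromy translates of $W$. Let $H_\mW$ be the kernel of its monodromy and put $G_\mW=\pi_1(B,b)/H_\mW$. Apply Theorem \ref{A} with $K=H_\mW$. The group $G_\mW$ acts on $X_K$ by deck transformations, and we set
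\[
\sK=\{k_g=h_K\circ g|_F\colon F\to Y\mid g\in G_\mW\}.
\]

\begin{thml}\label{B}
Let $W$ be strict and Massey trivial. Then $G_\mW$ is finite and $\mW_b=\sum_{k\in\sK}k^*W_Y$. In particular, if $W$ is maximal,
\begin{equation}\label{stalk}
\mW_b=\sum_{k\in\sK}k^*H^0(Y,\Omega^1_Y).
\end{equation}
\end{thml}

Formula \eqref{stalk} is stated in \cite[Theorem B]{RZ} without maximality. That hypothesis is implicit in the proof given there and explicit in \cite[Theorem 1.1]{R}. It cannot be dropped; see Remark \ref{maximal}.

The proof in \cite{RZ} builds special liftings of $W$ by induction on $\dim W$. It makes them global by means of a splitting theorem and a local to global argument. It then applies the generalized Castelnuovo--de Franchis theorem of Catanese \cite{Ca} and Ran \cite{Ran}, extended to the possibly non-compact manifold $X_K$, and Ueno's structure theorem \cite{U}. Finiteness comes last, from a faithful action of $G_\mW$ on $\sK$ and the Kobayashi--Ochiai theorem \cite{KO}. The extension to higher dimensional bases in \cite{R} follows the same plan.

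Our proof needs liftings only over a small disc, where they come from one comparison of coefficients, and it uses none of the other tools just listed. Near one point, the liftings define a retraction of $X$ onto $F$. The Gauss map of $W$ extends its graph to a global correspondence, and summing over this correspondence gives a holomorphic map
\[
a\colon X_{H_W}\longrightarrow\mathrm{Alb}(F).
\]
The monodromy is finite because forms pulled back by $a$ are spanned by vectors of a discrete group on which the monodromy acts by isometries. The pencil is the Stein factorization of $a$.

The individual ideas have earlier sources. Lemma \ref{lift} is the existence part of \cite[Proposition 4.5]{RZ}, with a shorter proof. Lemma \ref{gauss} is a variant of results on Gauss maps in \cite{GH} and \cite{Ran}. Using ratios of forms to close up the leaves of a foliation is the idea of the classical Castelnuovo--de Franchis argument, which is carried out for surfaces over a disc in \cite{GST}. The sum is a trace in the sense of Abel \cite{Gr}, and the lattice argument is standard in Hodge theory, see \cite[Section 4.2]{De}. Our contribution is the construction of $a$, which allows finiteness to be proved first.

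Section \ref{setting} contains the definitions and the choice of liftings. The map $a$ is constructed in Section \ref{albanese}, and the two theorems are deduced in Section \ref{proofs}. From now on $m=n-1$, and $t$ denotes a local coordinate on the base.

\section{The local system $\mD$ and Massey trivial subspaces}\label{setting}

\subsection{Relative forms with closed liftings}
Let $\Omega^1_{X,d}$ be the sheaf of closed holomorphic $1$-forms, and put
\[
\mD=f_*\Omega^1_{X,d}/\omega_B=\ker(R^1f_*\mC\to R^1f_*\sO_X).
\]
The second equality comes from the sequence $0\to\mC\to\sO_X\to\Omega^1_{X,d}\to0$. A closed form representing a section $\eta$ of $\mD$ is a \emph{lifting} of $\eta$. Liftings exist locally on $B$ and are unique up to forms $c(t)\,dt$.

The statements of Theorems \ref{A} and \ref{B} presuppose the following fact, see \cite{PT} and \cite[Lemma 2.6]{RZ}. We recall the usual argument for completeness. Let $B^0$ be the set of regular values and $\kappa$ an ample class on $X$.

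\begin{lem}\label{local}
The sheaf $\mD$ is a local system. Its stalk $\mD_b$ is a $\pi_1(B^0,b)$-invariant subspace of $H^1(F,\mC)$ contained in $H^0(F,\Omega^1_F)$, and the monodromy preserves the norm $\|\eta\|^2=i\int_F\eta\wedge\bar\eta\wedge\kappa^{m-1}$.
\end{lem}
\begin{proof}
For a semistable family, $R^1f_*\sO_X$ is locally free, the local monodromies on $H^1(F,\mC)$ are unipotent, and a class fixed by a local monodromy extends to a section of $R^1f_*\mC$ across the singular value \cite[Chapter 11]{PS}. By the first property, a section of $R^1f_*\mC$ on a connected open set lies in $\mD$ as soon as one of its germs does. This proves the assertions over $B^0$, since the norm is given by cup products.

A unitary unipotent operator is the identity. So germs of $\mD$ near a singular value extend across it, as sections of $R^1f_*\mC$ and hence of $\mD$. The extension is unique: a lifting which vanishes on the smooth fibers equals $c(t)\,dt$ over the punctured disc, and $c$ is holomorphic at the center because the central fiber is reduced.
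\end{proof}

\subsection{Massey triviality and the choice of liftings}
Let $W\subset\Gamma(A,\mD)$ have dimension $l\geq n$. The next definition restates \cite[Definitions 4.2--4.4]{RZ}. Neither condition depends on the liftings.

\begin{defn}\label{def}
The space $W$ is \emph{strict} if the wedge product $\bigwedge^mW\otimes\sO_A\to f_*\omega_{X/B}|_A$ is an injection of vector bundles. It is \emph{Massey trivial} if, locally on $A$, liftings $s_1,\dots,s_n$ of any $n$ elements of $W$ satisfy
\[
s_1\wedge\dots\wedge s_n=\sum_{i=1}^n c_i(t)\,s_1\wedge\dots\wedge\widehat{s_i}\wedge\dots\wedge s_n\wedge dt
\]
for some holomorphic functions $c_i$.
\end{defn}

From now on $W$ is strict and Massey trivial, with basis $\eta_1,\dots,\eta_l$.

\begin{lem}\label{lift}
Over a small disc $\Delta$ centered at $b$, the $\eta_j$ have liftings $s_j$ which are all linear combinations of $s_1,\dots,s_m$ with meromorphic coefficients.
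\end{lem}
\begin{proof}
Start with arbitrary liftings. By strictness $\sigma=s_1\wedge\dots\wedge s_m\wedge dt$ is not identically zero, so for $j>m$ we can write
\[
s_j=\sum_{i=1}^m u_{ji}s_i+v_j\,dt
\]
with $u_{ji},v_j$ meromorphic on $f^{-1}(\Delta)$. Replacing $s_i$ by $s_j$ in $\sigma$ gives $u_{ji}\sigma$, and replacing $dt$ by $s_j$ gives $v_j\sigma$. Hence strictness implies that the function $1$ and all the $u_{ji}$ are linearly independent over $\sO(\Delta)$. Massey triviality of $\eta_1,\dots,\eta_m,\eta_j$ reads
\[
v_j=\mu_j+\sum_i\lambda_{ji}u_{ji},\qquad \mu_j,\lambda_{ji}\in\sO(\Delta).
\]
For distinct $j,k>m$, Massey triviality of $\eta_1,\dots,\eta_m,\eta_j+\eta_k$ reads in the same way $v_j+v_k=\mu+\sum_i\lambda_i(u_{ji}+u_{ki})$. Comparing coefficients, $\lambda_{ji}=\lambda_i=\lambda_{ki}$. Thus $\lambda_{ji}=\lambda_i$ does not depend on $j$, and
\[
s_j-\mu_j\,dt=\sum_{i=1}^m u_{ji}\,(s_i+\lambda_i\,dt).
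\]
The forms $s_i+\lambda_i\,dt$ for $i\leq m$ and $s_j-\mu_j\,dt$ for $j>m$ are the required liftings.
\end{proof}

\section{A map to the Albanese variety of a fiber}\label{albanese}

\subsection{The Gauss map of a strict subspace}
Regard $W$ as a subspace of $H^0(F,\Omega^1_F)$. By strictness, any $m$ independent forms in $W$ have nonzero wedge product. In particular $W$ spans the cotangent space at every point $x$ of a dense Zariski open set $F^\circ$. The \emph{Gauss map} $\gamma_F$ sends $x\in F^\circ$ to the subspace $W_x\subset W$ of forms vanishing at $x$. In Pl\"ucker coordinates it is the map defined by $\bigwedge^mW\subset H^0(F,\omega_F)$.

\begin{lem}\label{gauss}
The map $\gamma_F$ is an immersion on a dense Zariski open set $F'\subset F^\circ$.
\end{lem}
\begin{proof}
Otherwise every $x\in F^\circ$ lies on an irreducible projective curve $C$ such that $\gamma_F$ is constant on $C\cap F^\circ$. Let $\widetilde C$ be its normalization and $W_C\subset W$ the subspace of forms with zero pullback to $\widetilde C$. Then $W_x\subset W_C$, because $\gamma_F$ is constant along $C$, and $W_C\neq W$, because $C$ meets $F^\circ$. Moreover
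\[
W_C=W\cap\ker\big(H^1(F,\mC)\to H^1(\widetilde C,\mC)\big).
\]
This kernel is spanned by rational classes, so only countably many subspaces $W_C$ occur. Hence there are countably many hyperplanes $E_1,E_2,\ldots\subset W$ such that every $W_x$ lies in one of them.

Since $\dim E_i\geq m$, we can choose $m$ independent forms in $E_i$, and their wedge product $\omega_i$ is nonzero. By Baire's theorem there is $x\in F^\circ$ at which no $\omega_i$ vanishes. Each $E_i$ then spans the cotangent space at $x$, that is, $E_i+W_x=W$. So no $E_i$ contains $W_x$, a contradiction.
\end{proof}

\subsection{Summing over a correspondence}
Put $M=X_{H_W}$ and keep the letter $f$ for the map $M\to B_{H_W}$. The manifold $M$ is connected, but we do not yet know that it is compact. Let $\alpha\colon F\to T$ be the Albanese map. For $\eta\in W$, write $\eta_F$ for its value on $F$, and $\eta_T$ for the holomorphic form on $T$ with $\alpha^*\eta_T=\eta_F$.

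\begin{prop}\label{trace}
There are a holomorphic map $a\colon M\to T$, everywhere of rank at most $m$, and an integer $N\geq1$ such that $a^*\eta_T$ is a lifting of $N\eta$ for every $\eta\in W$.
\end{prop}
\begin{proof}
\emph{The correspondence.} The expression $s_{j_1}\wedge\dots\wedge s_{j_m}\wedge dt\otimes\partial/\partial t$ depends neither on the local liftings nor on $t$. So $\bigwedge^mW$ is a space of sections of the line bundle $\omega_{M/B_{H_W}}$ on all of $M$. Off its base locus it defines a map $\gamma$ to projective space which extends $\gamma_F$. The equations
\[
\omega(y)\otimes\omega'(x)=\omega'(y)\otimes\omega(x),\qquad\omega,\omega'\in\textstyle\bigwedge^mW,
\]
define a closed analytic set $Z$ of pairs $(y,x)\in M\times F$. Where both maps are defined, $Z$ is given by $\gamma(y)=\gamma_F(x)$.

Choose $x_0\in F'$ at which $\eta_1\wedge\dots\wedge\eta_m\neq0$, and take the liftings of Lemma \ref{lift}. They are closed, so a small polydisc $U\subset M$ centered at $x_0$ has coordinates $(z_1,\dots,z_m,t)$ with $s_i=dz_i$ for $i\leq m$ and $F\cap U=\{t=0\}$. Every $s_j$ is a closed combination of the $dz_i$, so its coefficients do not depend on $t$. The retraction $r\colon U\to F$, $r(z,t)=(z,0)$, therefore satisfies
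\begin{equation}\label{retraction}
r^*(\eta_j)_F=s_j\quad\text{for all }j,\qquad\text{and hence}\qquad\gamma_F\circ r=\gamma.
\end{equation}
Since $\gamma_F$ is injective near $x_0$, the set $Z$ coincides with the graph of $r$ near $(x_0,x_0)$. Let $\Gamma$ be the irreducible component of $Z$ through this point. It has dimension $n$.

Let $p\colon\Gamma\to M$ and $q\colon\Gamma\to F$ be the projections. The map $p$ is proper and its image contains an open set. By Remmert's proper mapping theorem it is surjective, and so it is generically finite of some degree $N\geq1$. For $\eta\in W$ with local lifting $s$ we have
\begin{equation}\label{identity}
(q^*\eta_F-p^*s)\wedge p^*dt=0
\end{equation}
on the whole smooth locus of $\Gamma$. Indeed, the left side does not depend on $s$ and defines a holomorphic $2$-form with values in a line bundle on this connected manifold. By \eqref{retraction} it vanishes on an open set.

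\smallskip
\emph{The sum.} Outside a proper analytic subset of $M$, the map $p$ is an unramified covering. Write $y\mapsto(y,x_i(y))$, $i=1,\dots,N$, for its local inverses, and set
\[
a(y)=\alpha(x_1(y))+\dots+\alpha(x_N(y)).
\]
This map extends holomorphically to $M$. Near a point whose $p$-fiber is finite, $\alpha$ lifts to the universal cover of $T$ around each point of that fiber. So $a$ lifts to a bounded vector valued function, and Riemann's extension theorem applies. Since $\Gamma$ is irreducible of dimension $n$, the remaining points form an analytic set of codimension at least $2$. Its complement in a ball is simply connected, so $a$ lifts there too and extends by Hartogs' theorem.

By \eqref{identity}, each $x_i^*\eta_F$ agrees with $\eta$ along the fibers of $f$. Therefore the closed form $a^*\eta_T=\sum_i x_i^*\eta_F$ is a lifting of $N\eta$.

Finally, $\Gamma$ is irreducible and meets $M\times F'$, so for general $y$ all the points $x_i(y)$ lie in $F'$. From $\gamma_F\circ x_i=\gamma$ we get $\ker dx_i=\ker d\gamma$ at $y$ for every $i$. This common kernel is nonzero because $\dim F<\dim M$, and it is contained in $\ker da$. So $a$ has rank at most $m$ at a general point, hence everywhere.
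\end{proof}

\section{Monodromy and higher irrational pencils}\label{proofs}

\subsection{Finiteness of the monodromy group}
We begin with the first assertion of Theorem \ref{B}.

\begin{thm}\label{finite}
The group $G_\mW$ is finite.
\end{thm}
\begin{proof}
Let $\Lambda\subset\mD_b$ be the group of forms whose real part has integral periods on $F$. It is discrete, because taking real parts identifies $H^0(F,\Omega^1_F)$ with $H^1(F,\mR)$. By Lemma \ref{local} the monodromy preserves both $\Lambda$ and a norm. Hence every element of $\Lambda$ has a finite orbit.

The space $H^0(T,\Omega^1_T)$ is spanned by forms $\theta$ whose real part has integral periods. For such a $\theta$, the form $a^*\theta$ is closed and holomorphic on $M$, so $a^*\theta|_F\in\Lambda$. By Proposition \ref{trace}, $W$ lies in the complex span of $\Lambda$. This span is generated by a finite union of finite orbits, so the monodromy acts on it, and on its subspace $\mW_b$, through a finite group.
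\end{proof}

\subsection{Construction of the pencil}
Write $H=H_W$. It contains $H_\mW$, so it has finite index in $\pi_1(B,b)$ and $M=X_H$ is projective.

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Subgroups of finite index.} If $K$ has finite index in $H$, then $X_K$ is projective. Let
\[
X_K\xrightarrow{\ h_K\ }Y\xrightarrow{\ \nu\ }T
\]
be the Stein factorization of $X_K\to M\xrightarrow{a}T$, and put $W_Y=\{\nu^*\eta_T\mid\eta\in W\}$. By Proposition \ref{trace}, $h_K^*W_Y=W$ and $\dim Y\leq m$. As $W$ spans the cotangent space of $F$ at a general point, $h_K|_F$ is generically finite. So $\dim Y=m$ and $h_K(F)=Y$.

The map $\nu$ is finite and $q(Y)\geq\dim W>m$, so $h_K$ is a higher irrational pencil. The canonical forms in $\bigwedge^mW_Y$ define a rational map on $Y$ whose composition with $h_K|_F$ is $\gamma_F$. By Lemma \ref{gauss} this rational map is generically finite, so $Y$ is of general type.

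\smallskip
\emph{Arbitrary subgroups.} We keep the same construction for a suitable larger group, and only the connectedness of the fibers has to be checked. For a fiber $L$ of $h_H$, let $P_L\leq H$ be the image of $\pi_1(L)$, defined up to conjugacy. Over a smooth dense Zariski open set $Y^0$, the map $h_H$ is a fiber bundle, and $\pi_1(h_H^{-1}(Y^0))$ surjects onto $H$. By the homotopy exact sequence, all the fibers over $Y^0$ give the same normal subgroup $P$ of $H$. A general fiber is a smooth curve meeting $F$ in a finite nonempty set, so it is a finite branched cover of $B_H$. Thus $P$ has finite index. An arbitrary fiber $L$ is a deformation retract of a neighborhood, and this neighborhood contains general fibers. Hence $P\leq P_L$ for every $L$.

Now let $K\leq H$ be any subgroup. The connected components of the preimage of $L$ in $X_K$ correspond to the double cosets $K\backslash H/P_L$. These do not change when $K$ is replaced by the finite index subgroup $KP$. The fibers of $h_{KP}$ are exactly the components of the preimages of the fibers $L$ in $X_{KP}$. So the composition
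\[
h_K\colon X_K\longrightarrow X_{KP}\xrightarrow{\ h_{KP}\ }Y
\]
has connected fibers, and it inherits the other properties from $h_{KP}$.

\smallskip
\emph{Maximal subspaces.} Forms in $H^0(Y,\Omega^1_Y)$ pull back to closed holomorphic forms on $X_K$; they extend by Hartogs' theorem across the indeterminacy locus of the map to a resolution of $Y$. Restriction to the fibers over $A$ gives a linear map $H^0(Y,\Omega^1_Y)\to\Gamma(A,\mD)$, which is injective because $h_K(F)=Y$. Its image contains $W$. It is Massey trivial, since any $n$ forms on $Y$ have zero wedge product. If $W$ is maximal, the image equals $W$, and so $W_Y=H^0(Y,\Omega^1_Y)$.
\end{proof}

\subsection{The stalk of the generated local system}

\begin{proof}[Proof of Theorem \ref{B}]
Finiteness is Theorem \ref{finite}. Take $K=H_\mW$ and let $b_0\in B_K$ be the base point. For $\theta\in W_Y$, the form $h_K^*\theta$ lifts the flat section over $B_K$ which extends some $\eta\in W$. The form $k_g^*\theta$ is the value of this section at $gb_0$, read in $\mD_b$. As $g$ runs through $G_\mW$, these values run through the monodromy orbit of $\eta$. Hence $\sum_{k\in\sK}k^*W_Y$ is the span of the translates of $W$, which is $\mW_b$. Formula \eqref{stalk} follows from the last assertion of Theorem \ref{A}.
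\end{proof}

\begin{rmk}\label{maximal}
Let $X=F\times\mP^1$. Then the monodromy is trivial, every subspace of dimension at least $n$ is Massey trivial, and any $Y$ as in Theorem \ref{A} is birational to $F$. If $F$ is a curve of genus $3$ and $\dim W=2$, the two sides of \eqref{stalk} have dimensions $2$ and $3$. So maximality is needed.

It must also be understood among all Massey trivial subspaces, and not only among the strict ones. Let $F$ be a product of two curves of genus $2$, with bases of $1$-forms $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$. The space $W=\langle\alpha_1,\beta_1,\alpha_2+\beta_2\rangle$ is strict and lies in no larger strict subspace, but $q(Y)=4$.
\end{rmk}

\end{document}
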